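# The Minimum Sum Rate of Binary Multiple Descriptions with Small Excess Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-description problem for a binary memoryless source under Hamming distortion measures. The case of no excess rate, in which the sum rate equals the rate-distortion function of the central decoder, was settled in the 1980s. We determine the minimum sum rate exactly when the excess rate is positive and below a threshold: it equals the Zhang–Berger sum rate. The result covers every source bias, lossless and lossy central reconstruction, and unequal side distortions. For the uniform source, the common description of Zhang and Berger is both necessary and sufficient, and we give a closed form for the original problem of Wolf, Wyner and Ziv. The converse rests on an additivity theorem that holds at every blocklength. It also yields a non-asymptotic converse bound and the second-order coding rate. The threshold is not computed, and larger excess rates remain open.

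## I. Introduction

In the multiple description problem, a source sequence is encoded into two messages. Each of two side decoders receives one message, and a central decoder receives both. The sum rate is at least the rate-distortion function at the central distortion level, and the difference is called the *excess rate*. The founding example is the uniform binary source under Hamming distortion [2], [3].

Zhou and Motani [1] derived non-asymptotic converse bounds and refined asymptotics for the Fu–Yeung problem [4], in which one side decoder recovers a function of the source. They proposed extending such bounds to the problem of [2]. The obstacle is that, with excess rate, even the first-order limit of that problem is unknown. We determine both the first-order and the second-order term of the minimum sum rate when the excess rate is small.

### A. Related Works

El Gamal and Cover [5] gave a general inner bound. It is tight for the quadratic Gaussian problem [6], for the Fu–Yeung problem [4], and without excess rate [7], [8]. For the binary source, the side distortions attainable without excess rate are bounded by Witsenhausen's hyperbola [3], [7]; see [9] for arbitrary bias. Zhang and Berger [10] showed that, with excess rate, a common description enlarges the inner bound for the uniform binary source. Lower bounds for this source appear in [2], [3], [10], [11]. We know of no matching converse when the excess rate and the side distortions are positive and all three constraints are active.

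The closest recent work is by Brolin, Chen and Liu [12]. They showed that the Zhang–Berger region is tight for certain list distortion measures, for which it meets both point-to-point bounds. They also showed that it is *not* tight for a ternary source. A converse for the binary Hamming problem must therefore use the structure of that problem. For two-encoder source coding, Chen, Sun and Xu [13] proved exactness of the Berger–Tung bound below an unspecified distortion threshold.

Our proof uses several known ideas:

- an auxiliary observation that makes the descriptions conditionally independent, due to Ozarow [6];
- an observation channel chosen according to past outputs, as in Hekstra and Willems [14];
- revealing dependent coordinates, which is the wringing technique of [8];
- the Csiszár–Körner sum identity [15] and conditionally independent copies [16];
- conditioning on the success event, as in [17], [18].

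### B. Main Contributions

First, we prove that the Zhang–Berger sum rate is optimal for binary sources at small excess rate (Theorem 2). This is an exact equality, and it covers an open set of distortion triples at which the excess rate is positive.

Second, we prove the additivity theorem behind this result (Theorem 5). The uniform source is the hard case. It has two optimal test channels, which combine the side reconstructions by AND and by OR, and a long code may hide which one it uses at each coordinate. We construct this hidden pattern by a fixed-point argument and show that both side decoders nearly know it. Every error term is a small fraction of a nonnegative surplus in the converse, so no error remains.

Third, we obtain a non-asymptotic converse bound of the type in [1] and the second-order coding rate (Lemma 7 and Theorem 8). No differentiability assumption is needed.

### C. Organization of the Paper

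Section II formulates the problem, and Section III states the results. Sections IV, V and VI prove additivity, the minimum sum rate and the second-order asymptotics. Section VII concludes. Supporting lemmas are proved in the appendices.

## II. Problem Formulation and Existing Results

### Notation

Source and reconstruction letters lie in $\{\pm1\}$. A law on $\{\pm1\}$ is identified with the probability of $+1$. Logarithms are natural, $h$ is the binary entropy function, and $\mathrm Q^{-1}$ is the inverse Gaussian tail function. We write $N_\delta$ for the binary symmetric channel with crossover probability $\delta$.

A divergence whose first argument is a conditional law, such as $D(P_{X|K}\|\cdot)$, is averaged over the conditioning variables. For random vectors, $d(U,V):=\sum_i\Pr(U_i\ne V_i)$. In the proofs, $S=(X,A,B,Z)$ denotes four vectors of length $n$, with letters $S_i=(X_i,A_i,B_i,Z_i)$.

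### A. The Binary Multiple Description Problem

The source is i.i.d. with law $\pi$. Without loss of generality, $\pi\in[\frac12,1)$.

**Definition 1.** An $(n,M_1,M_2)$-code consists of encoders $f_j:\{\pm1\}^n\to\{1,\dots,M_j\}$, $j=1,2$, and three decoders. They produce $A^n$ from $f_1(X^n)$, $B^n$ from $f_2(X^n)$, and $Z^n$ from both messages.

**Definition 2.** Let $\mathbf D=(D_0,D_1,D_2)\in\mathbb R_+^3$. A pair $(R_1,R_2)$ is achievable if some sequence of codes has $\limsup\frac1n\log M_j\le R_j$ and asymptotic expected per-letter Hamming distortions of $Z^n,A^n,B^n$ at most $D_0,D_1,D_2$, respectively. The infimum of $R_1+R_2$ over achievable pairs is $R^*(\pi,\mathbf D)$.

For $D_0\le1-\pi$, we have $R^*\ge R_0:=h(\pi)-h(D_0)$. The excess rate is $R^*-R_0$.

### B. The Zhang–Berger Bound

**Theorem 1** ([10], in the form of [19], [20]). *Let $(W,X,A,B,Z)$ be finite random variables with $X\sim\pi$, $\Pr(X\ne Z)\le D_0$, $\Pr(X\ne A)\le D_1$ and $\Pr(X\neq B)\le D_2$. Then $(R_1,R_2)$ is achievable if $R_1\ge I(X;WA)$, $R_2\ge I(X;WB)$ and*
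$$R_1+R_2\ge I(X;W)+I(X;WABZ)+I(A;B|W).\tag{1}$$

The right side of (1) exceeds the sum of the individual bounds by $I(A;B|WX)+I(X;Z|WAB)\ge0$. Its minimum, denoted $R_{\rm ZB}(\pi,\mathbf D)$, therefore satisfies $R^*\le R_{\rm ZB}$. The El Gamal–Cover bound with time sharing is the case $I(X;W)=0$.

Define
$$\varphi(S):=I(A;B)-H(X)-H(X|ABZ).$$
Then $R_{\rm ZB}=2h(\pi)+\Phi(\pi,\mathbf D)$. Here $\Phi$ is the minimum of $\sum_wP(w)\varphi(Q_w)$ over mixtures of single-letter laws $Q_w$ that have source marginal $\pi$ and meet the distortion levels. Six components suffice by Carathéodory's theorem. The function $\Phi$ is finite and convex, and it is nonincreasing in $\mathbf D$.

## III. Main Results

### A. The Minimum Sum Rate

**Theorem 2.** *For every $\pi\in[\frac12,1)$ and $\eta>0$, there is $\epsilon_0>0$ with the following property. If*
$$D_0+\eta\le\min\{D_1,D_2,1-\pi\}\quad\text{and}\quad R^*(\pi,\mathbf D)\le R_0+\epsilon_0,\tag{2}$$
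*then*
$$R^*(\pi,\mathbf D)=R_{\rm ZB}(\pi,\mathbf D).$$
*If the excess rate is also positive, then every optimal choice in (1) has $I(X;W)>0$ when $\pi=\frac12$, and $I(X;W)=0$ when $\pi>\frac12$.*

The proof is given in Section V. The second condition in (2) holds whenever $R_{\rm ZB}\le R_0+\epsilon_0$. At positive excess rate in this range, the El Gamal–Cover sum rate is thus optimal for biased sources and strictly suboptimal for the uniform source.

### B. Optimal Test Channels and Additivity

Write a subgradient of $\Phi$ at $(\pi,\mathbf D)$ as
$$\Big(\log\frac q{1-q},\ -\log\frac{1-\delta}\delta,\ -\lambda_1,\ -\lambda_2\Big),$$
and call $(q,\delta,\lambda_1,\lambda_2)$ a *multiplier*. If $D_0=0$, we hold $D_0$ fixed and put $\delta=0$. If $\pi=\frac12$, we use only multipliers with $q=\frac12$; these exist by symmetry. With $N=N_\delta$, define for any blocklength
$$\begin{aligned}G(S)&:=\varphi(S)-\mathbb E\log q^n(X)-\mathbb E\log N^n(X|Z)+\lambda_1d(X,A)+\lambda_2d(X,B)\\&=I(A;B)+D(P_X\|q^n)+D(P_{X|ABZ}\|N^n)+\lambda_1d(X,A)+\lambda_2d(X,B).\end{aligned}\tag{3}$$
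Let $g$ be the minimum of $G$ over all laws with $n=1$. By convex duality, for a multiplier,
$$R_{\rm ZB}-R_0=g-\lambda_1D_1-\lambda_2D_2-\Psi,\qquad\Psi:=D(\pi\|q)+D(D_0\|\delta),\tag{4}$$
and every component of an optimal mixture attains $g$.

We use the parametrization
$$\rho=1-2\delta,\qquad\gamma=\alpha\beta,\qquad q=\delta+\rho\gamma,\qquad(\lambda_1,\lambda_2)=\lambda(\beta,\alpha).\tag{5}$$
A compact set $\Omega\subset[0,\frac12)\times(\frac12,1)^2$ of triples $(\delta,\alpha,\beta)$ is *admissible* in either of two cases:

- the *symmetric case*, where $\gamma=\frac12$ throughout $\Omega$ and we put $\mathcal V=\{\pm1\}$;
- the *biased case*, where $\gamma>\frac12$ throughout $\Omega$ and we put $\mathcal V=\{+1\}$.

Positive constants $c,C$, and those implicit in $\lesssim$, depend only on $\Omega$ and never on $n$. Terms $o(1)$ vanish as $\lambda\downarrow0$, uniformly on $\Omega$.

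Let $a\wedge_+b=\min(a,b)$ and $a\wedge_-b=\max(a,b)$. Put
$$e_v(a,b,z):=1\{z\ne a\wedge_vb\},\qquad f(a,b,z):=\beta1\{a\ne z\}+\alpha1\{b\ne z\}.$$
Let $P_v^0$ be the law under which $A,B$ are independent, $\Pr(A=v)=\alpha$, $\Pr(B=v)=\beta$ and $Z=A\wedge_vB$. The next lemma is the hyperbola bound together with its equality cases.

**Lemma 3.** *If $A,B$ are independent and $\Pr(Z=1)=\gamma$, then $\mathbb Ef\ge f^0:=\gamma(2-\alpha-\beta)$. Equality holds exactly for the laws $P_v^0$, $v\in\mathcal V$.*

**Lemma 4** (Properties of Optimal Test Channels). *For small $\lambda>0$, every single-letter minimizer of $G$ is a law $P_+$ with the properties below, or, in the symmetric case, the negation $P_-$ of such a law. Let $v\in\mathcal V$ and $k=\alpha+\beta-1$.*

*(i) We have $P_v=P_v^0\times N+o(1)$, and $e_v=0$ almost surely. Moreover, $g=\lambda[\delta(\alpha+\beta)+\rho f^0+o(1)]$. The source marginal of $P_v$ is $p_v(x)\propto q(x)e^{\kappa vx}$, where $2\kappa=\lambda(k+o(1))$.*

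*(ii) Define a channel $N_v$ and its normalizer $\psi_v$ by*
$$\psi_v(a,b,z)N_v(x|a,b,z)=\frac{q(x)}{p_v(x)}N(x|z)e^{-\lambda_11\{x\ne a\}-\lambda_21\{x\ne b\}}.\tag{6}$$
*Then $N_v$ is the conditional law of $X$ under $P_v$, and*
$$\log\frac{P_v(a,b)}{P_v(a)P_v(b)}-\log\psi_v(a,b,z)\ge g+c\lambda e_v(a,b,z),\tag{7}$$
*with equality if $e_v=0$. With $\bar z=2\gamma-1$,*
$$-\log\psi_v-g=\lambda\rho\big[f-f^0+\tfrac k2v(z-\bar z)+o(1)\big].\tag{8}$$

*(iii) There is a channel $\omega_v$ from $(A,B)$ to a binary $Y$ such that $A,B$ are independent given $Y$ under $P_v$. For every single-letter law $Q$, the output laws satisfy*
$$D(Q_Y\|P_{v,Y})\le C\lambda\big[\Delta_v(Q)+(\mathbb E_Qe_v)^2\big],\tag{9}$$
*where $\Delta_v(Q):=D(Q_X\|p_v)+D(Q_{X|ABZ}\|N_v)$.*

Lemmas 3 and 4 are proved in Appendices A and B. The following theorem is the core of the converse.

**Theorem 5** (Additivity). *For each admissible $\Omega$, there is $\lambda_0>0$ such that*
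$$G(S)\ge ng$$
*for all $(\delta,\alpha,\beta)\in\Omega$, all $0<\lambda\le\lambda_0$, all $n$, and all laws of $S$.*

The proof is given in Section IV. The next lemma, proved in Appendix D, shows that these parameters are the relevant ones.

**Lemma 6.** *Given $\pi$ and $\eta$, there is an admissible $\Omega$ such that, for every $\lambda_0>0$, some $\epsilon_0>0$ has the following property. If (2) holds and $R_{\rm ZB}>R_0$, then every multiplier has the form (5) with $(\delta,\alpha,\beta)\in\Omega$ and $0<\lambda\le\lambda_0$.*

From now on, $\epsilon_0$ is the number given by Lemma 6 for a sufficiently small $\lambda_0$.

### C. Distortion-Tilted Information Density and Non-Asymptotic Converse Bound

In this subsection and the next, assume that (2) holds and that the excess rate is positive. Fix a multiplier and define
$$\jmath(x):=\log\frac{q(x)}{\pi(x)^2}+g+D_0\log\delta+(1-D_0)\log(1-\delta)-\lambda_1D_1-\lambda_2D_2.$$
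By (4), $\mathbb E\jmath(X)=R_{\rm ZB}$. Let $\varepsilon_n$ be the probability that at least one of the three per-letter distortions exceeds its level.

**Lemma 7.** *Every $(n,M_1,M_2)$-code satisfies, for all $\zeta\ge0$,*
$$\varepsilon_n\ge\Pr\Big(\sum_{i=1}^n\jmath(X_i)\ge\log M_1M_2+2\zeta\Big)-e^{-\zeta}.$$

### D. Second-Order Asymptotics

Let $M^*(n,\epsilon)$ be the least value of $M_1M_2$ among codes with $\varepsilon_n\le\epsilon$, and let $\mathsf V:=\mathrm{Var}[\jmath(X)]$.

**Theorem 8.** *For every $\epsilon\in(0,1)$,*
$$\log M^*(n,\epsilon)=nR_{\rm ZB}+\sqrt{n\mathsf V}\,\mathrm Q^{-1}(\epsilon)+o(\sqrt n).$$
*For the uniform source, $\mathsf V=0$ and the remainder is $O(\log n)$.*

Lemma 7 and Theorem 8 are proved in Section VI.

### E. Example: The Wolf–Wyner–Ziv Problem

Let $\pi=\frac12$, $D_0=0$ and $D_1=D_2=D$. Excess rate is needed exactly when $D<D^\circ:=(\sqrt2-1)/2$ [7].

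**Corollary 9.** *There is $u_0<\sqrt2$ such that, for $u\in(u_0,\sqrt2]$ and*
$$D=\frac{u^2(u+2)}{2(u+1)(u^2+2u+2)},$$
*the minimum sum rate is*
$$R^*=2\log\frac{4(u+1)}{u^2+2u+2}+2D\log\frac{u^2}2.$$
*In particular, $R^*=\log2+(6+4\sqrt2)(D^\circ-D)^2+O((D^\circ-D)^3)$ as $D\uparrow D^\circ$.*

The calculation is in Appendix F. Time sharing between the two descriptions attains this sum rate with $R_1=R_2$.

## IV. Proof of Additivity (Theorem 5)

Fix a minimizer $P_+$ as in Lemma 4. Throughout, $\lambda$ is sufficiently small in terms of $\Omega$, and we may assume $G(S)<\infty$. For $t\in\mathcal V^n$, write $p_t=\prod_ip_{t_i}$.

For any law $\nu$ on $\{\pm1\}$, signs $t,v\in\mathcal V$ and $\theta\in(0,1]$,
$$\Big|\mathbb E_\nu\log\frac{p_t}{p_v}\Big|\le\theta D(\nu\|p_t)+\frac{C\lambda^2}\theta1\{v\ne t\}.\tag{10}$$
Indeed, $v\ne t$ occurs only in the symmetric case. The left side is then $2\kappa|\mathbb E_\nu X|$, and Pinsker's inequality gives $|\mathbb E_\nu X|\le\kappa+\sqrt{2D(\nu\|p_t)}$.

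### A. Single-Letter Estimates

Let $r,r'>0$ be small constants, chosen in Appendix C. Given a single-letter law $Q$ and a default sign $t\in\mathcal V$, define a sign $v$, an observation $Y$ and a weight $\sigma$ as follows.

| Class of $Q$ | Condition | Sign | $Y$ | $\sigma$ |
|---|---|---|---|---|
| regular | $\lVert Q_{ABZ}-P_v^0\rVert_1\le r$ for some $v\in\mathcal V$ | that $v$ | output of $\omega_v$ | $\lambda\mathbb E_Qe_v$ |
| dependent | not regular, and $I(A;B)\ge r'$ | $t$ | $(A,B)$ | $1$ |
| residual | otherwise | $t$ | constant | $\lambda$ |

Put
$$L(Q):=I(A;Y)+I(B;Y)-I(AB;Y)-\mathbb E_Q\log\psi_v-g.$$

**Lemma 10.**

*(i) If $Q$ is regular, then $v\mathbb E_QA$, $v\mathbb E_QB$ and $\mathbb E_Qe_{-v}$ are at least $c$.*

*(ii) For every $Q$, $L(Q)\ge c\sigma-C\lambda\Delta_v(Q)$.*

*(iii) If $O-S-Y$ is a Markov chain and $Q^O$ is the law of $S$ given $O$, then $I(O;Y)\lesssim\sigma+\lambda\mathbb E\Delta_v(Q^O)$.*

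The proof is in Appendix C.

### B. Sequential Decoupling

Fix a *reference* $t\in\mathcal V^n$. Generate $Y_1,\dots,Y_n$ in order. Let $U_i=Y^{i-1}$, and let $Q_i$ be the conditional law of $S_i$ given $U_i$. Apply the table to $Q_i$ with default sign $t_i$. This gives a sign $V_i$ and a weight $\sigma_i$, both functions of $U_i$. It also gives a channel through which $Y_i$ is drawn from $(A_i,B_i)$ with fresh randomness. Define
$$\Sigma=\sum_i\mathbb E\sigma_i,\qquad F=d(V,t),\qquad\Delta=D(P_X\|p_t),\qquad\Delta'=D\Big(P_{X|ABZY}\Big\|\prod_iN_{V_i}\Big).$$

**Lemma 11.** *We have*
$$G(S)-ng\ge c(\Sigma+\Delta+\Delta')-C\lambda^2F.\tag{11}$$
*Moreover, for every finite $T$ such that $T-S-Y$ is a Markov chain,*
$$I(T;Y)\lesssim\Sigma+\lambda\big(\Delta+\Delta'+I(S;T)+\lambda^2F\big).\tag{12}$$

*Proof.* Put $O_i=(T,X_{i+1}^n)$ and
$$J=\sum_iI(O_i;Y_i|U_i),\qquad\Xi=\sum_i\mathbb E\log\frac{p_{t_i}(X_i)}{p_{V_i}(X_i)},$$
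$$\Theta_0=\sum_iD(P_{X_i|U_iO_i}\|p_{t_i}),\qquad\Theta=\sum_i\mathbb E\Delta_{V_i}(P_{S_i|U_iO_i}).$$
The sum identity [15] states that
$$\sum_iI(X_i;Y^{i-1}|X_{i+1}^nT)=\sum_iI(Y_i;X_{i+1}^n|Y^{i-1}T).$$
Its right side is at most $J$. Hence
$$\Theta_0=\Delta+I(X;T)+\sum_iI(X_i;U_i|O_i)\le\Delta+I(S;T)+J.\tag{13}$$
Applying (10) conditionally on $(U_i,O_i)$ gives
$$|\Xi|\le\theta\Theta_0+C\lambda^2F/\theta.\tag{14}$$

The source-marginal divergences in $\Theta$ sum to $\Theta_0+\Xi$. By convexity, each channel divergence in $\Theta$ can only increase if we condition on $(A,B,Z,Y,T,X_{i+1}^n)$. By the chain rule, they sum to at most $\Delta'+I(X;T|ABZY)\le\Delta'+I(S;T)$. Using (13) and (14) with $\theta=1$, we obtain
$$\Theta\lesssim\Delta+\Delta'+I(S;T)+J+\lambda^2F.\tag{15}$$
Lemma 10(iii) gives $J\lesssim\Sigma+\lambda\Theta$. Substituting (15) and absorbing the term $\lambda J$, we bound $J$ by the right side of (12). Since $I(T;Y)\le J$, this proves (12).

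For (11), take $T$ constant. From $I(A;B|Y)\ge0$ and the construction of $Y$,
$$\begin{aligned}I(A;B)&\ge I(A;Y)+I(B;Y)-I(AB;Y)\\&\ge\sum_i\big[I(A_i;Y_i|U_i)+I(B_i;Y_i|U_i)-I(A_iB_i;Y_i|U_i)\big].\end{aligned}$$
Since $X-(A,B,Z)-Y$ is a Markov chain, substituting (6) into (3) gives
$$G(S)=I(A;B)-\sum_i\mathbb E\log\psi_{V_i}(A_i,B_i,Z_i)+\Delta+\Delta'+\Xi.$$
Lemma 10(ii), convexity of $\Delta_v$ and (14) now give
$$G(S)-ng\ge c\Sigma+\Delta+\Delta'-C\lambda\Theta-\theta\Theta_0-C\lambda^2F/\theta.$$
By (13), (15) and the bound on $J$, both $\Theta$ and $\Theta_0$ are $\lesssim\Sigma+\Delta+\Delta'+\lambda^2F$. Choosing $\theta$ to be a small constant proves (11). ∎

In the biased case, $F=0$, so (11) proves Theorem 5. The rest of this section treats the symmetric case. There $F$ can be of order $n$ for every fixed reference, so we must let the reference depend on $S$.

### C. Conditioning and Correcting a Reference

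For a finite random variable $K$, let $G(S|K)$ be the average of $G$ over the conditional laws of $S$. Since $G-\varphi$ is linear in the law,
$$G(S|K)-G(S)\le I(S;K)+I(X;K)-I(A;K)-I(B;K)\le2I(S;K).\tag{16}$$
For a random sign vector $t$, define its *orientation error* by
$$e(t):=\sum_i\mathbb E\,e_{t_i}(A_i,B_i,Z_i).$$
Clearly $e(t)\le e(t')+d(t,t')$. Set
$$\tau=\lambda^{1/5},\qquad\phi=\lambda^{6/5},\qquad s=\lambda^{9/5}.$$
Thus $\phi/\lambda=\tau$, $\phi\tau^2=s/\tau\le\lambda$ and $\lambda^2=\tau s$.

Suppose that $t$ is a function of $K$. We define its *correction* $t'$ as follows.

1. Let $E_i=e_{t_i}(A_i,B_i,Z_i)$. Given $(S,K)$, draw independent bits $T_i$ with $\Pr(T_i=1|S,K)=\frac12+\sqrt\phi E_i$.
2. Let $\xi_i=\mathbb E[E_i|K,T^{i-1}]$.
3. With fresh randomness, set $t_i'=-t_i$ with probability $\chi(\xi_i)$, and $t_i'=t_i$ otherwise. Here $\chi:[0,1]\to[0,1]$ is continuous, equal to $0$ on $[0,\tau]$ and equal to $1$ on $[2\tau,1]$.

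Bounding divergence by the chi-squared distance gives
$$I(S;T|K)\le D(P_{T|SK}\|\mathrm{uniform})\le4\phi\,e(t).\tag{17}$$

**Lemma 12.** *There is a constant $C_0$ such that, for every $K$ and every reference $t$ that is a function of $K$, the quantity*
$$\Gamma:=G(S|K)-ng+C_0\lambda^2e(t)$$
*has the following properties.*

*(a) $D(P_{X|K}\|p_t)+\lambda^2e(t)\lesssim\Gamma$. In particular, $\Gamma\ge0$.*

*(b) If $\mathcal I\subset\{1,\dots,n\}$ is a function of $K$, then*
$$\mathbb E\sum_{i\in\mathcal I}t_iA_i\ge c\,\mathbb E|\mathcal I|-C\big(e(t)+\Gamma/\lambda\big).$$
*The same holds with $B$ in place of $A$.*

*(c) The correction satisfies $e(t')\lesssim\tau\big(e(t)+\Gamma/s\big)$.*

*Proof.* Each claim is preserved by averaging over $K$, so assume that $K$ is constant. Run the process of Section IV-B, independently of $(T,t')$ given $S$.

If $V_i\ne t_i$, then $Q_i$ is regular, and Lemma 10(i) gives $\mathbb E_{Q_i}e_{t_i}\ge c$. Hence $F\lesssim e(t)$. For a large enough $C_0$, (11) gives
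$$\Sigma+\Delta+\Delta'+\lambda^2e(t)\lesssim\Gamma,\tag{18}$$
which proves (a).

By the table, both $e(V)$ and the expected number of non-regular $Q_i$ are at most $\Sigma/\lambda$. If $Q_i$ is regular and $V_i=t_i$, then $\mathbb E[t_iA_i|U_i]\ge c$. The expected number of other indices is at most $\Sigma/\lambda+F$. This proves (b).

For (c), let $\xi_i'=\mathbb E[E_i|T^{i-1},U_i]$. By Pinsker's inequality, (12), (17) and (18),
$$2\phi\sum_i\mathbb E(\xi_i'-\xi_i)^2\le\sum_iI(T_i;U_i|T^{i-1})\le I(T;Y)\lesssim\Gamma.$$
The expected number of indices with $|\xi_i'-\xi_i|>\tau/2$ is therefore $\lesssim\Gamma/(\phi\tau^2)$. By the definition of $t'$,
$$e_{t_i'}\le e_{V_i}+E_i1\{V_i\ne t_i,\ \xi_i\le2\tau\}+1\{V_i=t_i,\ \xi_i>\tau\}.$$
Suppose $|\xi_i'-\xi_i|\le\tau/2$. Given $(T^{i-1},U_i)$, the second term has mean at most $3\tau1\{V_i\ne t_i\}$. The third term is at most $(2/\tau)\xi_i'1\{V_i=t_i\}$. Also $\sum_i\mathbb E[\xi_i'1\{V_i=t_i\}]\le e(V)$. Therefore
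$$e(t')\le\Big(1+\frac2\tau\Big)\frac\Sigma\lambda+3\tau F+\frac{C\Gamma}{\phi\tau^2}\lesssim\tau\Big(e(t)+\frac\Gamma s\Big).\qquad∎$$

### D. Construction of the Common Layer

Consider any channel $P_{W|S}$ with output $W\in\{\pm1\}^n$. Let $K',K''$ be two independent observations of $W$ through the memoryless binary symmetric channel with crossover probability $(1-\sqrt s)/2$. Draw $t$ from the posterior law of $W$ given $(K',K'')$, using fresh randomness. Put $K=(K',K'',t)$, so that $S-W-K$ is a Markov chain. Let $W'$ be the correction of $t$.

This defines a map $P_{W|S}\mapsto P_{W'|S}$ from a product of simplices to itself. The map is continuous. Indeed, the channels producing $K',K''$ and $T$ are strictly positive. For each value of $t$, the number $\xi_i$ is computed from $P_{S|K'K''}$ by Bayes' rule, with denominators bounded away from zero, and $\chi$ is continuous. By Brouwer's theorem, we may choose $P_{W|S}$ so that
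$$(S,W')\text{ and }(S,W)\text{ have the same law}.\tag{19}$$

Fix this choice. Let $\Gamma$ be as in Lemma 12 for $(K,t)$, and define
$$\ell=d(t,W),\qquad\Lambda=\ell+\Gamma/s,\qquad\Pi=I(W;K)-I(X;K).$$
Data processing gives $\Pi\ge0$. We also have
$$D(P_{K|W=w}\|P_{K|W=\tilde w})\le Cs\,d(w,\tilde w).\tag{20}$$

**Step 1: $W$ has small orientation error.** By (19) and Lemma 12(c), $e(W)\lesssim\tau(e(t)+\Gamma/s)$. Since $e(t)\le e(W)+\ell$, it follows that
$$e(t)\lesssim\Lambda,\qquad e(W)=e(W')\lesssim\tau\Lambda.\tag{21}$$

**Step 2: each side decoder nearly knows $W$.** We claim that
$$I(W;K|A)+I(W;K|B)\lesssim\tau s\Lambda.\tag{22}$$
Let $(S^*,W^*,K^*,T^*,W'^*)$ be a conditionally independent copy of $(S,W,K,T,W')$ given $A$. Put $m=d(W,W^*)$. By (19), also $m=d(W',W'^*)$. Convexity and (20) give $I(W;K|A)\lesssim sm$.

Let $\tilde K=(K,T,W',K^*,T^*,W'^*)$. We bound $I(S;\tilde K|K)$ by the chain rule, in this order.

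- The variables $T$ and $T^*$ each contribute at most $4\phi e(t)$, by comparison with the uniform law as in (17).
- The variables $W'$ and $W'^*$ are generated from earlier entries and contribute nothing.
- Given $W^*$, the variable $K^*$ is independent of all unstarred variables. It contributes at most $I(W^*;K^*|K,T,W')$. Comparing with the output law $P_{K|W=t}$ and using (20) bounds this by $Cs\,d(W^*,t)\le Cs(m+\ell)$.

Let $\tilde\Gamma$ be the quantity of Lemma 12 for the side information $\tilde K$ and the reference $W'$. Applying (16) conditionally on $K$ gives
$$\tilde\Gamma\lesssim\Gamma+\phi e(t)+s(m+\ell)+\lambda^2e(W').$$
Now apply Lemma 12(b) with $\mathcal I=\{i:W_i'\ne W_i'^*\}$. Its left side equals $\frac12\sum_i\mathbb E[(W_i'-W_i'^*)A_i]$, which is zero. Thus, by (21),
$$m\lesssim e(W')+\tilde\Gamma/\lambda\lesssim\tau\Lambda+(s/\lambda)m.$$
Since $s/\lambda$ is small, $m\lesssim\tau\Lambda$. The same argument with $B$ in place of $A$ completes the proof of (22).

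**Step 3: uncertainty about $W$ produces a surplus.** We claim that
$$s\Lambda\lesssim\Pi+\Gamma.\tag{23}$$
By Pinsker's inequality, one noisy observation of a sign $W_i$ carries information at least $\frac s2\mathrm{Var}(W_i)$, whatever the prior. Hence
$$I(W;K''|K')\ge\frac s2\sum_i\mathbb E\,\mathrm{Var}(W_i|K',K'')=s\ell.\tag{24}$$

Now let $O_i=(K_1',\dots,K_{i-1}',X_{i+1}^n)$, and let $v_i$ be a most likely value of $W_i$ given $O_i$. Telescoping gives
$$H(K')-H(X)=\sum_i\big[H(K_i'|O_i)-H(X_i|O_i)\big].$$
Since $\frac12\mathbb E\,\mathrm{Var}(W_i|O_i)\ge\Pr(v_i\ne W_i)$, we obtain
$$\begin{aligned}I(W;K')&=H(X)+\sum_i\big[I(W_i;K_i'|O_i)-H(X_i|O_i)\big]\\&\ge H(X)+s\,d(v,W)+\sum_i\mathbb E\log p_{v_i}(X_i).\end{aligned}$$
With $\Delta_K=D(P_{X|K}\|p_t)$, we also have
$$I(X;K)=H(X)+\Delta_K+\sum_i\mathbb E\log p_{t_i}(X_i).$$
Both $v_i$ and $t_i$ are functions of $(K,X_{i+1}^n)$. Apply (10) with $\theta=1$ conditionally on these variables. The resulting divergences sum to $\Delta_K$, so
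$$I(W;K')-I(X;K)\ge s\,d(v,W)-2\Delta_K-C\lambda^2d(v,t)\ge-2\Delta_K-C\lambda^2\ell.$$
The last step uses $d(v,t)\le d(v,W)+\ell$ and $s\ge C\lambda^2$. Adding (24) gives $\Pi\ge\frac12s\ell-2\Delta_K$. Lemma 12(a) now yields (23).

**Step 4: conclusion.** The Markov chain $S-W-K$ gives $I(S;K)\le I(W;K)$ and $I(A;K)=I(W;K)-I(W;K|A)$, and likewise for $B$. Hence (16) implies
$$G(S)\ge G(S|K)+\Pi-I(W;K|A)-I(W;K|B).$$
Using the definition of $\Gamma$, the identity $\lambda^2=\tau s$, and (21)–(23), we conclude that
$$G(S)-ng\ge\Gamma+\Pi-C\tau s\Lambda\ge(1-C'\tau)(\Gamma+\Pi)\ge0$$
for small $\lambda$. This proves Theorem 5. ∎

## V. Proof of the Minimum Sum Rate (Theorem 2)

Achievability is Theorem 1. For the converse, any code with any input law satisfies
$$\log M_1M_2\ge I(f_1;f_2)+H(f_1,f_2)\ge I(A;B)+I(X;ABZ)=2H(X)+\varphi(S).$$
For all parameters covered by Theorem 5, it follows that
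$$\log M_1M_2\ge2H(X)+ng+\mathbb E\log q^n(X)+\mathbb E\log N^n(X|Z)-\lambda_1d(X,A)-\lambda_2d(X,B).\tag{25}$$
For the i.i.d. source, this gives
$$R^*-R_0\ge g-\lambda_1D_1-\lambda_2D_2-\Psi.\tag{26}$$
If $D_0=\delta=0$, we first replace $Z$ by $X$. By Fano's inequality, this changes $I(X;ABZ)$ by $o(n)$.

If $R_{\rm ZB}=R_0$, there is nothing to prove. Otherwise, Lemma 6 allows us to use a multiplier in (26), and (4) gives $R^*\ge R_{\rm ZB}$.

Finally, suppose that the excess rate is positive. Every component of an optimal mixture minimizes $G$. If $\pi=\frac12$, its source marginal is biased, because $\kappa>0$ in Lemma 4. Hence $I(X;W)>0$. If $\pi>\frac12$, then (11) with $n=1$ shows that all minimizers have the same source marginal. Hence $I(X;W)=0$. ∎

## VI. Proof of Second-Order Asymptotics (Theorem 8)

### A. Achievability Coding Theorem

We follow the type covering approach of [1]. The next lemma is proved in Appendix E.

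**Lemma 13.** *There are a rate $R_1$ and a neighborhood of $\pi$ with the following property. For each $n$-type $\pi'$ in this neighborhood, some code meets all three distortion levels on the entire type class and has*
$$\log M_1\le nR_1+O(\log n),\qquad\log M_2\le n\big(R_{\rm ZB}(\pi',\mathbf D)-R_1\big)+O(\log n),$$
*uniformly in $\pi'$.*

Include the source type $\hat\pi$ in both messages. For any real $L$, we obtain a code with $\log M_1M_2\le nR_{\rm ZB}+L\sqrt n+O(\log n)$. It fails only if $\hat\pi$ leaves the neighborhood or if
$$R_{\rm ZB}(\hat\pi,\mathbf D)>R_{\rm ZB}(\pi,\mathbf D)+L/\sqrt n.$$

Suppose $\pi=\frac12$. An optimal mixture has components with biases of both signs. Negating a component changes neither $\varphi$ nor the distortions. Negating part of the mixture therefore shows that $R_{\rm ZB}(\pi',\mathbf D)\le R_{\rm ZB}(\frac12,\mathbf D)$ for $\pi'$ near $\frac12$. Thus $L=0$ suffices.

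Suppose $\pi>\frac12$, and fix a component $P$ of an optimal mixture. By Lemmas 4 and 6, every multiplier satisfies, for $z=\min(a,b)$,
$$\frac{P(x,a,b,z)P(x)}{P(a)P(b)}=e^gq(x)N(x|z)e^{-\lambda_11\{x\ne a\}-\lambda_21\{x\ne b\}}.$$
Divide the equations for $(x,a,b)=(+,+,+)$, $(-,+,-)$, $(-,-,+)$ and $(+,-,-)$ by the one for $(-,-,-)$. This determines $q,\lambda_1,\lambda_2$ and $\delta$ in turn. So the convex function $\Phi$ has a unique subgradient at $(\pi,\mathbf D)$ and is differentiable there. Consequently,
$$\frac{\partial R_{\rm ZB}}{\partial\pi}=\jmath(1)-\jmath(-1).$$
By the central limit theorem, every $L>\sqrt{\mathsf V}\,\mathrm Q^{-1}(\epsilon)$ suffices.

### B. Converse Coding Theorem

We first prove Lemma 7. Let $\mathcal E$ be the event that all three distortion levels are met and $\sum_i\jmath(X_i)\ge\log M_1M_2+2\zeta$. Suppose that $\Pr(\mathcal E)>0$. Under the source law conditioned on $\mathcal E$,
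$$H(X)=\log\Pr(\mathcal E)-\mathbb E\log\pi^n(X).$$
Applying (25) to this law gives
$$\log M_1M_2\ge2\log\Pr(\mathcal E)+\mathbb E\Big[\sum_i\jmath(X_i)\Big|\mathcal E\Big].$$
Hence $\Pr(\mathcal E)\le e^{-\zeta}$, which proves Lemma 7.

Taking $\zeta=\log n$ and applying the central limit theorem gives the converse part of Theorem 8. For $\pi=\frac12$, the function $\jmath$ is constant, and Lemma 7 gives $\log M^*(n,\epsilon)\ge nR_{\rm ZB}+2\log(1-\epsilon)$. ∎

## VII. Conclusion

For binary sources under Hamming distortion, we have shown that the Zhang–Berger sum rate is optimal at small excess rate, and we have found the corresponding second-order term. For the uniform source, the converse extracts a common layer from an arbitrary code.

Three questions remain open. The first is to find a useful numerical value of $\epsilon_0$. The second is whether Theorem 5 holds for all $\lambda$; our proof needs $\lambda^2\ll s\ll\phi\ll\lambda$. The third is to determine the parts of the rate region in which an individual rate constraint is active.

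## Appendix

### A. Proof of Lemma 3

Exchanging $A$ and $B$ if necessary, assume $\beta\ge\alpha$. Let $a,b,z$ be the probabilities that $A,B,Z$ equal $1$, and first suppose $a\ge\frac12$. We have two bounds:
$$\mathbb Ef\ge\beta(a-z)+\alpha(b-z),\qquad\mathbb Ef\ge\alpha(a+b-2ab)+(\beta-\alpha)(a-z).$$
The second follows from $\Pr(A\ne B)\le\Pr(A\ne Z)+\Pr(B\ne Z)$. The first bound increases in $b$, the second is nonincreasing in $b$, and they agree at $b=z/a$. Hence
$$\mathbb Ef\ge\beta a+\alpha z/a-z(\alpha+\beta)\ge2\sqrt{\gamma z}-z(\alpha+\beta).\tag{27}$$
For $z=\gamma$, the right side is $f^0$. Equality forces $a=\alpha>\frac12$, and then $b=\beta$. It also forces $Z\le A$ and $Z\le B$. Since $\Pr(Z=1)=\alpha\beta$, the law is $P_+^0$.

If $a<\frac12$, negate all variables and use (27) with $z=1-\gamma$. For $\gamma=\frac12$, this gives the bound $f^0$ and the equality case $P_-^0$. For $\gamma>\frac12$, use $\alpha+\beta\ge2\sqrt\gamma$. The bound then exceeds $f^0$ by at least
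$$2\sqrt\gamma\,\big(\sqrt\gamma-\sqrt{1-\gamma}\big)\big(\sqrt\gamma+\sqrt{1-\gamma}-1\big)>0.\qquad∎$$

### B. Proof of Lemma 4

*Location of the minimizers.* Testing $P_+^0\times N$ gives $g\le\lambda[\delta(\alpha+\beta)+\rho f^0]$. So the three nonnegative information terms in the second line of (3) are $O(\lambda)$ at a minimizer. Take any limit point of minimizers and parameters as $\lambda\downarrow0$. In the limit, $A,B$ are independent, $X$ is obtained from $Z$ through $N$, $\Pr(Z=1)=\gamma$, and $\mathbb Ef\le f^0$. Lemma 3 and compactness give the stated convergence and the expansion of $g$. In particular, $\kappa=o(1)$. By symmetry, it suffices to treat $v=+$. We write $P=P_+$, $\psi=\psi_+$ and $\wedge=\wedge_+$.

*Optimality conditions.* The function
$$\tilde G(Q)=D(Q_{AB}\|P_A\times P_B)-\mathbb E_Q\log\psi+D(Q_{X|ABZ}\|N_+)$$
is convex. By (6), $G(Q)\le\tilde G(Q)+D(Q_X\|p_+)$, with equality at $P$. The last divergence vanishes to second order along each segment from $P$. Therefore $P$ minimizes $\tilde G$.

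It follows that $P_{X|ABZ}=N_+$, that $Z$ maximizes $\psi(A,B,\cdot)$ almost surely, and that $P(a,b)=e^gP(a)P(b)\max_z\psi(a,b,z)$. Each letter $(a,b,a\wedge b)$ has positive probability, so
$$P(a,b)=e^gP(a)P(b)\psi(a,b,a\wedge b).\tag{28}$$

Expanding (6) gives
$$\psi=1-\lambda\delta(\alpha+\beta)-\rho[\lambda f+\kappa(z-\bar z)]+O(\lambda^2+\kappa^2).$$
By (28), $\sum_bP(b)\psi(a,b,a\wedge b)$ does not depend on $a$. With $b'=P(B=1)=\beta+o(1)$, this says that
$$2\kappa b'=\lambda[\alpha b'-\beta(1-b')]+O(\lambda^2+\kappa^2).$$
Hence $2\kappa=\lambda(k+o(1))$, and (8) follows.

Changing $z$ from $a\wedge b$ to its opposite raises $f+\frac k2z$ by one of
$$1,\qquad2\alpha-1,\qquad2\beta-1,\qquad2\alpha+2\beta-1.$$
All four numbers are bounded away from zero on $\Omega$. Together with (8) and (28), this proves (7) and shows that $e_+=0$ almost surely. The same two equations give
$$\log\frac{P(+,+)P(-,-)}{P(+,-)P(-,+)}=\lambda\rho(1+o(1)).\tag{29}$$

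*The auxiliary channel.* Let $\mu(a,b)$ be the mean of $N_+(\cdot|a,b,a\wedge b)$. By (6), $\mu(a,b)=\rho(a\wedge b)+O(\lambda)$, and $\mu(-,-)$ is the smallest of the four values. Consider the quadratic polynomial
$$y\mapsto\det\big[P(a,b)(\mu(a,b)-y)\big]_{a,b}.$$
By (29), its leading coefficient is positive and of order $\lambda$. Its coefficients are within $o(1)$ of those of $-2\rho P_+^0(+,+)P_+^0(-,-)(y+\rho)$. It therefore has one root $y_0=-\rho+o(1)$ and one positive root $y_1$ of order $1/\lambda$. Its value at $\mu(-,-)$ is nonpositive, so $y_0\le\mu(-,-)$. Thus
$$\omega_+(1|a,b)=\frac{\mu(a,b)-y_0}{y_1-y_0}$$
defines a binary channel. For each output $y$, the matrix $[P(a,b)\omega_+(y|a,b)]$ is singular. This is the claimed conditional independence.

Since $P_Y(1)$ is of order $\lambda$, the chi-squared bound gives
$$D(Q_Y\|P_Y)\lesssim\lambda(\mathbb E_Q\mu-\mathbb E_PX)^2.$$
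By Pinsker's inequality,
$$|\mathbb E_Q\mu-\mathbb E_PX|\le2\mathbb E_Qe_++\sqrt{2D(Q_{X|ABZ}\|N_+)}+\sqrt{2D(Q_X\|p_+)}.$$
This proves (9). ∎

### C. Proof of Lemma 10

For small $r$, the sign of a regular law is unique. Part (i) holds because it holds with a uniform margin at $P_v^0$.

*Regular laws.* Conditional independence under $P_v$ gives the identity
$$\begin{aligned}I(A;Y)+I(B;Y)-I(AB;Y)={}&\mathbb E_Q\log\frac{P_v(A,B)}{P_v(A)P_v(B)}+D(Q_{Y|A}\|P_{v,Y|A})\\&+D(Q_{Y|B}\|P_{v,Y|B})-D(Q_Y\|P_{v,Y}).\end{aligned}$$
By (7), (9) and $\mathbb E_Qe_v\le r$,
$$L(Q)\ge(c-Cr)\lambda\mathbb E_Qe_v-C\lambda\Delta_v(Q).$$
Fixing $r$ small enough proves (ii). For (iii), use $I(O;Y)\le\mathbb E D(Q_Y^O\|P_{v,Y})$. Then apply (9) to each $Q^O$, and bound $(\mathbb E_{Q^O}e_v)^2$ by $\mathbb E_{Q^O}e_v$.

*Choice of $r'$.* By Lemma 3 and compactness, there is $r'>0$ such that every non-regular $Q$ with $I(A;B)<r'$ and $|\mathbb E_QZ-\bar z|\le r'$ has $\mathbb E_Qf\ge f^0+2r'$.

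*Dependent laws.* Here $L(Q)=I(A;B)-O(\lambda)\ge r'/2$, and $I(O;Y)\le\log4$. Both claims follow since $\sigma=1$.

*Residual laws.* Part (iii) is trivial. If $|\mathbb E_QZ-\bar z|\le r'$, then (8) gives $L(Q)\ge\lambda\rho r'$. Otherwise, Pinsker's inequality gives
$$\rho r'<\rho|\mathbb E_QZ-\bar z|\le2\sqrt{2\Delta_v(Q)}+O(\lambda),$$
so $\Delta_v(Q)\ge c$. Since $L(Q)\ge-O(\lambda)$, part (ii) holds with a large enough $C$. ∎

### D. Proof of Lemma 6

Let $\Omega_0$ be the set of nonnegative triples $(\delta,\alpha,\beta)$ with
$$\delta\le1-\pi-\eta,\qquad\delta+(1-2\delta)\alpha\beta=\pi,\qquad\min(\alpha,\beta)\ge\alpha\beta+\eta.$$
This set is admissible. Let $\Omega$ be a small compact neighborhood of it within $\{\delta\ge0\}$, and also within $\{\alpha\beta=\frac12\}$ if $\pi=\frac12$.

Take a sequence of triples $\mathbf D$ satisfying the first condition in (2), with $R_{\rm ZB}>R_0$ and $R^*-R_0\to0$. Choose any multipliers. It suffices to show that, along a subsequence, they have the form (5), with $0<\lambda\to0$ and $(\delta,\alpha,\beta)$ converging to a point of $\Omega_0$.

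Put
$$\gamma_0=\frac{\pi-D_0}{1-2D_0},\qquad x_j=\gamma_0+\frac{D_j-D_0}{1-2D_0}\quad(j=1,2).$$
For $x_1',x_2'\ge\gamma_0$ with $x_1'+x_2'\le1+\gamma_0$, define a *test law* by
$$\Pr(A=1)=x_1',\qquad\Pr(B=1)=x_2',\qquad\Pr(A=B=1)=\gamma_0,$$
with $Z=\min(A,B)$ and $X$ obtained from $Z$ through $N_{D_0}$. Its source marginal is $\pi$, its side distortions are $D_0+(1-2D_0)(x_j'-\gamma_0)$, and its sum rate is $R_0+I(A;B)$. The information $I(A;B)$ vanishes on the hyperbola $x_1'x_2'=\gamma_0$. Near an interior point of this arc, it is at most a constant times the squared distance to the arc.

Since $R_{\rm ZB}>R_0$, we have $x_1x_2<\gamma_0$. Pass to a subsequence along which $(D_0,x_1,x_2)\to(\delta^\circ,\alpha^\circ,\beta^\circ)$. Apply (26) with $\delta=D_0$ and $(\alpha,\beta)=\sqrt{\gamma_0/(x_1x_2)}\,(x_1,x_2)$. This triple lies in $\Omega_0$. For a fixed small value $\lambda'$ of the parameter $\lambda$, Lemma 4(i) gives
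$$R^*-R_0\ge\lambda'(1-2D_0)\big[2\gamma_0-2\sqrt{\gamma_0x_1x_2}+o(1)\big],$$
where $o(1)$ vanishes with $\lambda'$, uniformly along the sequence. Since the left side tends to zero, $\gamma_0-x_1x_2\to0$. Thus $(\delta^\circ,\alpha^\circ,\beta^\circ)\in\Omega_0$.

Now bound $g$ in (4) by the value of $G$ at a test law. This gives
$$0<I(A;B)+(1-2D_0)\big[\lambda_1(x_1'-x_1)+\lambda_2(x_2'-x_2)\big].\tag{30}$$
Taking $x'$ on the hyperbola shows that $(\lambda_1,\lambda_2)\ne0$. It also shows that each limiting direction of $(\lambda_1,\lambda_2)$ supports the limiting hyperbola at $(\alpha^\circ,\beta^\circ)$. That direction is therefore proportional to $(\beta^\circ,\alpha^\circ)$. Taking $x_j'=x_j-\zeta$ in (30) gives $\limsup(\lambda_1+\lambda_2)=O(\zeta)$ for every small $\zeta>0$. Hence $\lambda_1+\lambda_2\to0$.

Finally, put $(\pi',D_0')=(1-\frac\eta2)(\pi,D_0)+\frac\eta2(q,\delta)$. Then $D_0'\le\min(\pi',1-\pi')$. So there is a law with constant $A,B$ in which $X\sim\pi'$ is obtained from $Z$ through $N_{D_0'}$. By convexity of divergence,
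$$g\le(1-\tfrac\eta2)\Psi+\lambda_1+\lambda_2.$$
But (4) gives $g\ge\Psi$. Hence $\Psi\to0$, so $q\to\pi$ and $\delta\to\delta^\circ$. Solving (5) now gives $(\alpha,\beta)\to(\alpha^\circ,\beta^\circ)$ and $0<\lambda\to0$. ∎

### E. Proof of Lemma 13

For an optimal mixture with at most six components, consider the interval
$$I(X;WA)<R_1<R_{\rm ZB}-I(X;WB)-I(X;Z|WAB).\tag{31}$$
By Lemma 4, its endpoints are within $o(1)$ of $I(X;A)$ and $I(X;A)+I(A;B|X)$, evaluated under $P_+^0\times N$. Under that law, $I(A;B|X)\ge c$. Thus, for small $\lambda_0$, a single $R_1$ satisfies (31) with a margin for all such mixtures at $\pi$. By compactness and continuity of $\Phi(\cdot,\mathbf D)$, the same holds for all $\pi'$ near $\pi$.

Fix an $n$-type $\pi'$ in this neighborhood and an optimal law of $(W,X,A,B,Z)$. Round every mass down to a multiple of $1/n$. For each $x$, assign the remaining mass to a letter with $a=b=z=x$. This preserves $\pi'$, does not increase the distortions, and changes all entropies by $O(\log n/n)$. Call sequences *matched* if their joint type is the corresponding marginal of the rounded law.

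We use the standard type covering lemma [15]. Given a joint type of $(U,U',V)$ and a sequence $v^n$ of the corresponding type, some $\exp(nI(U;U'|V)+O(\log n))$ sequences $u'^n$ contain a match for every matched pair $(u^n,v^n)$.

First cover the source type class by $\exp(nI(X;W)+O(\log n))$ words $w^n$. For each word, draw $L_1$ words $a^n$ and $L_2$ words $b^n$ independently and uniformly from their conditional type classes. Fix a matched pair $(w^n,x^n)$. Let $p_1,p_2,p_{12}$ be the probabilities that $a^n$, $b^n$ and $(a^n,b^n)$ match it. Up to polynomial factors, they equal
$$e^{-nI(X;A|W)},\qquad e^{-nI(X;B|W)},\qquad e^{-n[I(X;AB|W)+I(A;B|W)]}.$$
By permutation symmetry, the number $\nu$ of matching pairs satisfies
$$\frac{\mathbb E\nu^2}{(\mathbb E\nu)^2}\le1+\frac1{L_1p_1}+\frac1{L_2p_2}+\frac1{L_1L_2p_{12}}.$$
Take $L_1=\lceil e^{n(R_1-I(X;W))}\rceil$ and $L_2=\lceil1/(L_1p_{12})\rceil$. By (31), the right side is at most $4$ for large $n$, so $\Pr(\nu>0)\ge\frac14$. Since $2^n(3/4)^{3n}<1$, some union of $3n$ independent draws covers every matched $x^n$.

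Finally, for each matched $(w^n,a^n,b^n)$, cover the remaining choices by $\exp(nI(X;Z|WAB)+O(\log n))$ words $z^n$. The first message carries the indices of $w^n$ and $a^n$. The second carries those of $w^n$, $b^n$ and $z^n$. These messages have the stated sizes. ∎

### F. Proof of Corollary 9

The test laws in Appendix D show that (2) holds for $D$ slightly below $D^\circ$. By symmetry, choose a multiplier with $\lambda_1=\lambda_2=\log(2/u^2)$, where $0<u<\sqrt2$. By Lemma 4, we may compute $g$ with $X=Z=\min(A,B)$.

Write $I(A;B)$ as the minimum divergence from a product law with parameters $a,b$. For fixed $a,b$, minimizing first over the law of $(A,B)$ given $X$, and then over the law of $X$, gives
$$g=\log2-2\log\max_{a,b}\Big[\sqrt{ab}+\sqrt{(1-a)(1-b)+\tfrac{u^2}2(a+b-2ab)}\Big].$$
For fixed $ab$, the maximum is at $a=b$. The resulting function is concave in $a$. Its maximum is $(u^2+2u+2)/(2(u+1))$, attained at $a=(u+2)/(2(u+1))$. The corresponding minimizer of $G$ is unique up to negation, and both of its side distortions equal the value of $D$ in the statement. Equation (4) and Theorem 2 give the formula for $R^*$.

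Finally, $dR^*/dD=-2\lambda_1$, and $dD/d\lambda_1=-(\sqrt2-1)^2/2$ at $u=\sqrt2$. Thus the parametrization covers a one-sided neighborhood of $D^\circ$, and the expansion follows. ∎
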